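# A one-step proof of the persistence bounds for random walk in random scenery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guillotin-Plantard and Pène proved bounds of order roughly $n^{-1/4}$ for the probability that a random walk in random scenery stays at or below level 1 up to time $n$. They proved the same for the horizontal coordinate of a walk on a randomly directed version of $\mathbb Z^2$. We give a short, self-contained proof of both theorems, in a stronger form and under weaker hypotheses. It uses the one-step recursion for the running maximum, the dependence of that maximum on a single scenery value, and two textbook estimates for i.i.d. sums.

## 1. Setting and result

Write $x^+=\max(x,0)$ and $x^-=\max(-x,0)$. Let $(X_k,\varepsilon_k)_{k\ge1}$ be i.i.d. pairs with values in $\mathbb Z\times\{0,1\}$. The two coordinates of a pair may be dependent. Let the scenery $(\xi_y)_{y\in\mathbb Z}$ be i.i.d., integer valued and independent of these pairs. Assume

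$$
\mathbb EX_1=0,\qquad 0<v:=\mathbb EX_1^2<\infty,\qquad \delta:=\mathbb P(\varepsilon_1=1)>0,
$$

$$
\mathbb E\xi_0=0,\qquad 0<\sigma^2:=\mathbb E\xi_0^2<\infty .
$$

Put $S_k=X_1+\dots+X_k$, $Z_0=0$, and

$$
Z_n=\sum_{k=1}^n\varepsilon_k\,\xi_{S_k},\qquad
M_n=\max_{0\le k\le n}Z_k .
$$

The persistence probability is

$$
p_n=\mathbb P\Big(\max_{1\le k\le n}Z_k\le1\Big)=\mathbb P(M_n\le1).
$$

This setting contains both models of Guillotin-Plantard and Pène [1].

* **Random walk in random scenery** [1, Theorem 1] is the case $\varepsilon_k\equiv1$.
* **The walk on directed $\mathbb Z^2$** [1, Theorem 2] is the case $X_k=(1-\varepsilon_k)\tilde X_k$ with $0<\delta<1$. The vertical steps $\tilde X_k$ are i.i.d., centered, of finite positive variance, and independent of $(\varepsilon_k)$. The position of the walk at time $n$ is $(Z_n,S_n)$.

**Theorem.** *There are constants $c,C\in(0,\infty)$ such that, for all $n\ge1$ and all $b>0$,*

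$$
\frac{c\,n^{-1/4}-\mathbb E(\xi_0^--b)^+}{b}\;\le\;p_n\;\le\;C\,n^{-1/4}. \tag{1}
$$

Section 2 proves (1). Section 3 deduces every assertion of [1, Theorems 1 and 2] by choosing $b$.

### Previous results

In [1] the scenery is also assumed to be symmetric with a finite third moment. The conclusions are as follows, for suitable positive constants $c_1,c',c''$ and all large $n$.

* **(G1)** $p_n\le n^{-1/4}(\log n)^{c_1}$.
* **(G2)** If $\mathbb Ee^{\xi_0}<\infty$, then
$$p_n\ge n^{-1/4}(\log n)^{-c'}\big[H^{-1}(c''n^{-1/4})\big]^{-1},$$
where $H(t)=\mathbb E[e^{\xi_0}\mathbf 1_{\{e^{\xi_0}>t\}}]$ and $H^{-1}(x)=\inf\{t>0:H(t)<x\}$.
* **(G3)** If $\mathbb P(\xi_0>x)\le A_1e^{-A_2x^\eta}$ for all $x>0$, with $\eta>1$ and $A_1,A_2>0$, then $p_n\ge n^{-1/4}e^{-c'(\log n)^{1/\eta}}$.
* **(G4)** If $\xi_0$ is bounded, then $p_n\ge n^{-1/4}(\log n)^{-c'}$.

The proof in [1] combines Molchan's method of exponential functionals [5] with Hölder estimates for local times, a conditional local limit theorem, the Berry–Esseen theorem and functional limit theorems.

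The same authors then studied the first return time of $Z$ to $0$ through the range of $Z$ [2]. For sceneries with values in $\{-1,0,1\}$ they found the exact asymptotics of its tail.

The simplest proof of (G1)–(G4) known to me is the record-counting method of Aurzada, Guillotin-Plantard and Pène [3], which also improves the bounds. Their general theorems give an upper bound of order $n^{-1/4}$ and a lower bound of order $n^{-1/4}/b_{dn}$. Here $d$ is a constant and $b_n$ satisfies $n\,\mathbb P(\xi_0<-b_n)=O(1)$. So the loss is a constant for bounded sceneries, and $\log n$ under an exponential moment. Lyu and Sivakoff [4] gave a related identity between survival probabilities and expected maxima for general stationary increments.

Both [3] and [4] reduce persistence to the growth of $\mathbb EM_n$. For our two models, that growth has been obtained from the functional limit theorems of Kesten and Spitzer [6] and of Guillotin-Plantard and Le Ny [7], together with a maximal inequality for associated variables. See [1, §3.2] and [2, §3].

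### What is new

The contribution is the proof. The improved orders for bounded and exponentially integrable sceneries are due to [3]. Compared with that approach, there are three simplifications.

1. **No scaling limit is used.** The two functional limit theorems and the uniform integrability argument are replaced by direct bounds on $\mathbb EM_n$ of a few lines each (Steps 2 and 3). These cover both models at once.
2. **The lower bound truncates a single variable.** In [3] one enumerates record times, restricts to the event that all increments in a time window are small, and controls this restriction by Hölder's inequality or by association. Here one pointwise inequality involving $\xi_0$ suffices (Step 5). It gives the non-asymptotic bound (1).
3. **No theory of association is used.** The maximal inequality and the change of level both come from varying $\xi_0$ alone (Steps 2 and 6).

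Several devices are borrowed. Recursion (4) is Lindley's [8], and it also underlies Garsia's proof of the maximal ergodic theorem [9]. Identity (5) is a form of [4, Lemma 2.1] and is implicit in [3]. Squaring the recursion is the idea behind the maximal inequality of Newman and Wright [10]. Step 4 is a standard monotonicity argument, used in [2, 3]. Step 6 is a one-variable version of the change-of-level lemma in [3, §2]. No result of these papers is assumed below.

## 2. Proof of the theorem

We use two textbook estimates. There are $B,\beta\in(0,\infty)$ such that, for all $k,\ell\ge1$,

$$
\mathbb P(S_k=0)\le B/\sqrt k, \tag{2}
$$

$$
\mathbb E(\xi_1+\dots+\xi_\ell)^+\ge\beta\sqrt\ell . \tag{3}
$$

Their proofs are recalled in the appendix. Note also that $M_n$ is square integrable, since $0\le M_n\le\sum_{k=1}^n|\xi_{S_k}|$ and each $\xi_{S_k}$ has the law of $\xi_0$.

### Step 1. The recursion

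Let $\varepsilon_0$ be a copy of $\varepsilon_1$, independent of everything else, and put

$$
W_n=\varepsilon_0\xi_0+M_n,\qquad d_n=\mathbb E[W_n^-] .
$$

We claim that

$$
M_{n+1}\overset{\text{law}}{=}W_n^+\qquad(n\ge0). \tag{4}
$$

Indeed, set $\xi'_y=\xi_{X_1+y}$ and $(X'_k,\varepsilon'_k)=(X_{k+1},\varepsilon_{k+1})$. Conditionally on $(X_1,\varepsilon_1)$, the primed system has the law of the original system. Moreover $Z_{k+1}=\varepsilon_1\xi'_0+Z'_k$ for $k\ge0$. Hence $M_{n+1}=(\varepsilon_1\xi'_0+M'_n)^+$, which proves (4).

Since $W_n^+=W_n+W_n^-$ and $\mathbb EW_n=\mathbb EM_n$, taking expectations in (4) gives

$$
\mathbb EM_{n+1}-\mathbb EM_n=d_n. \tag{5}
$$

The sequence $(d_n)$ is nonnegative. It is nonincreasing because $W_n$ is nondecreasing in $n$.

### Step 2. Upper bound on $\mathbb EM_n$

Let $N_n=\#\{1\le k\le n:S_k=0\}$, and let $M_n^\circ$ be the value of $M_n$ when $\xi_0$ is replaced by $0$. Then $|M_n-M_n^\circ|\le|\xi_0|N_n$, and $\xi_0$ is independent of $(M_n^\circ,N_n)$. By (2),

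$$
\mathbb E[\xi_0M_n]=\mathbb E[\xi_0(M_n-M_n^\circ)]\le\sigma^2\,\mathbb EN_n\le2B\sigma^2\sqrt n .
$$

Squaring (4) therefore gives

$$
\mathbb EM_{n+1}^2\le\mathbb EW_n^2
=\mathbb EM_n^2+2\delta\,\mathbb E[\xi_0M_n]+\delta\sigma^2
\le\mathbb EM_n^2+\sigma^2(1+4B\sqrt n).
$$

Summing, $\mathbb EM_n^2\le A^2n^{3/2}$ with $A=\sigma\sqrt{1+4B}$. Hence

$$
\mathbb EM_n\le An^{3/4}. \tag{6}
$$

### Step 3. Lower bound on $\mathbb EM_n$

Fix $n\ge1$, and let

$$
I=\{y\in\mathbb Z:|y|\le\sqrt{2vn/\delta}\,\},\qquad U=\sum_{y\in I}\xi_y .
$$

For $k\le n$, Chebyshev's inequality gives $\mathbb P(S_k\notin I)\le\delta/2$. Thus $\mathbb P(\varepsilon_k=1,\,S_k\in I)\ge\delta/2$.

The expectation $\mathbb E[\xi_y\mathbf 1_{\{U>0\}}]$ vanishes for $y\notin I$. It takes the same value for all $y\in I$, and summing over $I$ shows that this value is $\mathbb E[U^+]/|I|$. Now $M_n\ge Z_n\mathbf 1_{\{U>0\}}$, and the scenery is independent of the steps. So, by (3),

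$$
\mathbb EM_n\ge\mathbb E[Z_n\mathbf 1_{\{U>0\}}]
=\frac{\mathbb E[U^+]}{|I|}\sum_{k=1}^n\mathbb P(\varepsilon_k=1,\,S_k\in I)
\ge\frac{\beta}{\sqrt{|I|}}\cdot\frac{\delta n}2 .
$$

Since $|I|\le(1+2\sqrt{2v/\delta})\sqrt n$, there is $a>0$ such that, for all $n\ge1$,

$$
\mathbb EM_n\ge an^{3/4}. \tag{7}
$$

### Step 4. The order of $d_n$

Choose an integer $K\ge2$ with $aK^{3/4}\ge A+1$. By (5)–(7) and the monotonicity of $(d_n)$,

$$
n\,d_n\le\mathbb EM_n\le An^{3/4},\qquad
Kn\,d_n\ge\mathbb EM_{Kn}-\mathbb EM_n\ge n^{3/4}.
$$

Thus

$$
K^{-1}n^{-1/4}\le d_n\le An^{-1/4}\qquad(n\ge1). \tag{8}
$$

### Step 5. Lower bound on $p_n$

Since $M_n\ge0$, we have $W_n^-\le\xi_0^-$. Hence, for every $b>0$,

$$
W_n^-\le b\,\mathbf 1_{\{W_n\le0\}}+(\xi_0^--b)^+ .
$$

By (4), $\mathbb P(W_n\le0)=\mathbb P(M_{n+1}=0)\le p_n$. Taking expectations gives

$$
d_n\le b\,p_n+\mathbb E(\xi_0^--b)^+ .
$$

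Together with (8), this is the lower bound in (1), with $c=1/K$.

### Step 6. Upper bound on $p_n$

Let $q=\mathbb P(\xi_0\le-1)$. It is positive because $\xi_0$ is centered, integer valued and not identically zero.

Fix $j\in\{0,1\}$ and condition on all variables except $\xi_0$. Then $M_n$ is a nondecreasing function of $\xi_0$, so one of the events $\{M_n\le j\}$ and $\{\xi_0\le-1\}$ contains the other. The conditional probability of their intersection is therefore the minimum of their conditional probabilities, which is at least the product. Averaging, we get

$$
\mathbb P(W_n\le j-1)\ge\mathbb P(\varepsilon_0=1,\ \xi_0\le-1,\ M_n\le j)\ge\delta q\,\mathbb P(M_n\le j).
$$

Apply this twice, with (4) in between:

$$
d_{n+1}\ge\mathbb P(W_{n+1}\le-1)\ge\delta q\,\mathbb P(M_{n+1}\le0)
=\delta q\,\mathbb P(W_n\le0)\ge(\delta q)^2p_n .
$$

Together with (8), this is the upper bound in (1), with $C=A/(\delta q)^2$. ∎

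## 3. Consequences

**Corollary.** *In each of the following cases there is $c_0>0$ such that the stated bound holds for all large $n$.*

1. *If $\xi_0$ is bounded below, then $p_n\ge c_0\,n^{-1/4}$.*
2. *If $\mathbb P(\xi_0<-x)\le A_1e^{-A_2x^\eta}$ for all $x>0$, with $A_1,A_2,\eta>0$, then $p_n\ge c_0\,n^{-1/4}(\log n)^{-1/\eta}$.*
3. *If $m_r:=\mathbb E[(\xi_0^-)^r]<\infty$ for some $r\ge2$, then $p_n\ge c_0\,n^{-\frac14-\frac1{4(r-1)}}$.*

*Proof.* By (1), $p_n\ge c\,n^{-1/4}/(2b)$ whenever $\mathbb E(\xi_0^--b)^+\le\frac c2n^{-1/4}$.

In case 1, take $b$ to be an upper bound for $\xi_0^-$.

In case 2, take $b=(A_2^{-1}\log n)^{1/\eta}$. Then

$$
\mathbb E(\xi_0^--b)^+=\int_b^\infty\mathbb P(\xi_0<-x)\,dx
\le A_1e^{-A_2b^\eta/2}\int_0^\infty e^{-A_2x^\eta/2}\,dx=O(n^{-1/2}).
$$

In case 3, use $(x-b)^+\le x^r/b^{r-1}$ for $x\ge0$, and take $b^{r-1}=2m_rn^{1/4}/c$. ∎

**Deduction of Theorems 1 and 2 of [1].** A symmetric scenery with positive variance and a third moment satisfies our hypotheses, so (1) applies to both models. Its upper bound gives (G1) with $c_1=1$.

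In each of (G2)–(G4) we have $\mathbb Ee^{\xi_0}<\infty$. By symmetry and Markov's inequality, case 2 of the corollary applies with $\eta=1$. In particular,

$$
p_n\ge n^{-1/4}(\log n)^{-2}\qquad\text{for all large }n. \tag{9}
$$

This is (G4) with $c'=2$. It implies (G3) with $c'=1$, because $(\log n)^2\le e^{(\log n)^{1/\eta}}$ for large $n$.

Finally, $H$ is nonincreasing and $H(1)>0$. So $H^{-1}(n^{-1/4})\ge1$ as soon as $n^{-1/4}\le H(1)$. Hence (9) implies (G2) with $c'=2$ and $c''=1$. ∎

## Appendix. The two textbook estimates

*Proof of (2).* Since $v>0$, the variable $X_1-X_2$ takes some integer value $m\ne0$ with probability $\rho>0$. The characteristic function $\varphi$ of $X_1$ then satisfies

$$
|\varphi(t)|^2=\mathbb E\cos\big(t(X_1-X_2)\big)\le1-\rho(1-\cos mt)\le e^{-\rho(1-\cos mt)} .
$$

By Fourier inversion, periodicity, and the bound $1-\cos t\ge2t^2/\pi^2$ on $[-\pi,\pi]$,

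$$
\mathbb P(S_k=0)\le\frac1{2\pi}\int_{-\pi}^{\pi}|\varphi(t)|^k\,dt
\le\frac1{2\pi}\int_{-\pi}^{\pi}e^{-k\rho(1-\cos t)/2}\,dt\le\frac{B}{\sqrt k}. \qquad∎
$$

*Proof of (3).* The ratio $\mathbb E(\xi_1+\dots+\xi_\ell)^+/\sqrt\ell$ is positive for every $\ell$. It is also at least $\mathbb P(\xi_1+\dots+\xi_\ell\ge\sqrt\ell)$, which has a positive limit by the central limit theorem. ∎
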